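\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Gd}{G_{\mathsf d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof that inter model sets are model sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richard and Strungaru proved that every shifted almost model set in $\RR^d$ is a model set in a cut-and-project scheme with second countable internal space and injective star-map, with no loss of regularity of the window. We give a short proof that builds the new scheme from one quotient and one closure. It needs neither Fourier analysis nor almost periodicity, and it applies to every $\sigma$-compact locally compact abelian direct space.
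\end{abstract}

\maketitle

\section{Motivation}

Let $G$ and $H$ be locally compact abelian (LCA) groups, called \emph{direct} and \emph{internal space}. Let $L$ be a subgroup of $G$, and let $x\mapsto x^\star$ be a homomorphism from $L$ to $H$ with dense range. If its graph $\cL$ is a \emph{lattice}, i.e., discrete and cocompact in $G\times H$, then $(G,H,\cL)$ is a \emph{cut-and-project scheme} with \emph{$\star$-map} $x\mapsto x^\star$. A \emph{window} $W\subseteq H$ selects the set $\Lambda_W=\{x\in L: x^\star\in W\}$. As in \cite{RS}, we keep track of two kinds of window properties:
\begin{itemize}
\item[$(T)$] precompactness, non-empty interior, and \emph{topological regularity}, which means $\overline W=\overline{W^\circ}$;
\item[$(M)$] \emph{measure-theoretic regularity}, which means that $\partial W$ is a Haar null set.
\end{itemize}
A \emph{model set} is a set $\Lambda_W$ whose window is a precompact Borel set with non-empty interior. It is \emph{regular} if the window also satisfies $(M)$. See \cite{TAO} for background.

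\smallskip

Substitutions and orbit closures naturally produce sets $\Lambda$ for which one only knows that $\Lambda_{W^\circ}\subseteq\Lambda\subseteq\Lambda_{\overline W}$ for some (regular) model set $\Lambda_W$, compare \cite{BLM}. These are the \emph{inter (regular) model sets}. Richard and Strungaru \cite[Thm.~2.9]{RS} showed that in $\RR^d$ they, and all their translates, are in fact (regular) model sets. Their proof changes the scheme three times. They first adjoin the translation, then reach a second countable internal space by completing a pseudometric, and finally make the $\star$-map injective by adding a generic torus to internal space. Denseness in the last step comes from an equidistribution argument based on Fourier--Bohr coefficients of regular model sets.

Later Lenz, Richard and Strungaru \cite{LRS} treated the regular case for $\sigma$-compact $G$, as a consequence of their characterisation of regular model sets by generalized almost periodicity. They work in a scheme from \cite{LLRSS} whose internal space is the closure of the image of $L$ in $H\times G_{\mathsf b}$, where $G_{\mathsf b}$ is the Bohr compactification. That space need not be second countable.

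\smallskip

We prove the full statement of \cite[Thm.~2.9]{RS} directly, from three observations. First, the lattice property has to be checked only once, at the very end, where it follows because the given point set is discrete and relatively dense. Second, a single quotient of $G\times H$, with $G$ made discrete, takes care of both the translation and first countability. Third, if the new internal space is defined as a closure, as in \cite{LLRSS,LRS}, then it projects properly and openly to that quotient. Pulling windows back therefore respects $(T)$ and $(M)$, and there is no need to find out what the closure is.

\section{Setting and main result}

All groups are Hausdorff, and $m_H$ denotes a Haar measure on $H$. A set $\Lambda\subseteq G$ is \emph{locally finite} if it meets each compact set in finitely many points, and \emph{relatively dense} if $\Lambda+C=G$ for some compact $C$. In a second scheme $(G,H',\cL')$, we write $\Lambda'_{W'}$ for the set selected by $W'\subseteq H'$. The following notion is taken from \cite{RS}.

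\begin{defi}
Let $(G,H,\cL)$ be a cut-and-project scheme, and let $U\subseteq K\subseteq H$ with $U$ non-empty open and $K$ compact. A set $\Lambda\subseteq G$ is a \emph{shifted $(U,K)$-almost model set} if, for some $s\in G$,
\begin{equation}\label{eq:almost}
s+\Lambda_U\subseteq\Lambda\subseteq s+\Lambda_K \ .
\end{equation}
\end{defi}

In \cite{RS} the lattice is shifted by some $(s,t)\in G\times H$. This gives the same class of sets, since $t$ merely translates $U$ and $K$. Here is the result, which we prove in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $G$ be a $\sigma$-compact LCA group, for instance $G=\RR^d$, and let $\Lambda$ be a shifted $(U,K)$-almost model set in any cut-and-project scheme $(G,H,\cL)$. Then there are a cut-and-project scheme $(G,H',\cL')$ with second countable $H'$ and injective $\star$-map, and sets $U'\subseteq W'\subseteq K'\subseteq H'$ with $U'$ non-empty open, $W'$ Borel and $K'$ compact, that have the following properties.
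\begin{itemize}
\item[(a)] $\Lambda=\Lambda'_{W'}$. In particular, $\Lambda$ is a model set.
\item[(b)] If $K=\overline U$, then $K'=\overline{U'}$, and $W'$ is topologically regular.
\item[(c)] For a suitable normalisation of $m_{H'}$ we have
\[
m_H(U)=m_{H'}(U')\le m_{H'}(K')\le m_H(K) \ .
\]
In particular, if $m_H(K\setminus U)=0$, then $W'$ is measure-theoretically regular.
\end{itemize}
\end{theorem}

\begin{remark}
For a translate of an inter model set with window $W$, take $U=W^\circ$ and $K=\overline W$. The hypotheses in (b) and (c) then say precisely that $W$ is topologically or measure-theoretically regular. Thus $W'$ is measurable and has each property in $(T)$ and $(M)$ that $W$ has, and translates of inter (regular) model sets are (regular) model sets. For a general pair $(U,K)$, these properties also pass from $U$ to $U'$ and from $K$ to $K'$ separately, see Remark~\ref{rem:separate}.
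\end{remark}

\section{Recognising cut-and-project schemes}

Part (a) of the next lemma is classical. Its converse (b) is a version of an argument known from the theory of approximate lattices, compare \cite[Prop.~2.13]{BH} and the correspondence between good models and cut-and-project schemes in \cite{Mac}.

\begin{lemma}\label{lem:lattice}
Let $G$ be an LCA group.
\begin{itemize}
\item[(a)] Every shifted almost model set in $G$ is locally finite and relatively dense.
\item[(b)] Let $L'$ be a subgroup of $G$, and let $\phi:L'\to H'$ be a homomorphism with dense range in an LCA group $H'$. Assume that $\Lambda=\phi^{-1}(W')$ is locally finite and relatively dense in $G$ for one precompact $W'\subseteq H'$ with non-empty interior. Then the graph $\cL'$ of $\phi$ is a lattice in $G\times H'$.
\end{itemize}
\end{lemma}

\begin{proof}
``(a)'' For compact $C\subseteq G$, the closed discrete set $\cL$ meets $C\times K$ in finitely many points. Hence $\Lambda_K$ is locally finite. Since $L^\star-U=H$, the open sets $\cL+(O\times(-U))$, with $O\subseteq G$ open and precompact, form an upward directed cover of $G\times H$. By cocompactness, one of them is all of $G\times H$. For any $g\in G$ we can then write $(g,0)=(x,x^\star)+(o,-u)$ with $o\in O$ and $u\in U$, which gives $g\in\Lambda_U+O$. Hence $\Lambda_U$ is relatively dense. Now use \eqref{eq:almost}.

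\smallskip

\noindent ``(b)'' Choose $x_0\in L'$ with $\phi(x_0)\in(W')^\circ$, and an open set $O\subseteq G$ with $O\cap\Lambda=\{x_0\}$. Then $O\times(W')^\circ$ contains exactly one point of the group $\cL'$, which is therefore discrete.

Next let $\Lambda+C=G$ with $C$ compact, and let $(g,h)\in G\times H'$. By denseness there is $x\in L'$ with $h-\phi(x)\in W'$. Choose $y\in\Lambda$ with $g-x-y\in C$. Then
\[
(g,h)-(x+y,\phi(x+y))\in C\times(W'-W') \ .
\]
The set on the right is precompact, so $\cL'$ is cocompact.
\end{proof}

\section{Compact subgroups and proper homomorphisms}

We will factor out a compact subgroup of $H$ that is too small to affect the measures of $U$ and $K$. It is found by the argument of Kakutani and Kodaira \cite{KK}. For earlier uses of compact quotients of internal space, see \cite{BLM,KR}.

\begin{lemma}\label{lem:small}
Let $H$ be an LCA group, and let $U\subseteq K\subseteq H$ with $U$ open and $K$ compact. There are a compact subgroup $N$ of $H$ and an open set $U_0=U_0+N\subseteq U$ such that $H/N$ is first countable and
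\[
m_H(K+N)=m_H(K) \ , \qquad m_H(U_0)=m_H(U) \ , \qquad \overline{U_0}=\overline U \ .
\]
\end{lemma}

\begin{proof}
As Haar measure is regular, there are compact sets $C_n\subseteq U$ and open sets $O_n\supseteq K$ with $m_H(C_n)\to m_H(U)$ and $m_H(O_n)\to m_H(K)$. Choose recursively compact symmetric zero neighborhoods $V_n$ with
\[
C_n+V_n\subseteq U \ , \qquad K+V_n\subseteq O_n \ , \qquad V_{n+1}+V_{n+1}\subseteq V_n \ .
\]
Then $N=\bigcap_n V_n$ is a compact subgroup. By compactness, any open set containing $N$ contains some $V_n$, so the images of the $V_n$ form a neighborhood base at zero in $H/N$. The first equality holds since $K\subseteq K+N\subseteq O_n$ for all $n$. The set $U_0=\bigcup_n(C_n+V_{n+1}^\circ+N)$ is open and $N$-invariant, and $C_n\subseteq U_0\subseteq U$ for all $n$. This gives the second equality. The third follows because $U\setminus\overline{U_0}$ is an open null set, hence empty.
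\end{proof}

A continuous map is \emph{proper} if preimages of compact sets are compact. The quotient map $H\to H/N$ is an example. We recall a standard fact.

\begin{lemma}\label{lem:proper}
Let $f:A\to B$ be a proper continuous homomorphism of LCA groups. Then $f(A)$ is closed, the map $f:A\to f(A)$ is open, and it pushes $m_A$ forward to a Haar measure on $f(A)$.
\end{lemma}

\begin{proof}
Proper maps between locally compact Hausdorff spaces are closed. Hence $f(A)$ is closed, and for open $O\subseteq A$ the set $f(O)=f(A)\setminus f\bigl(A\setminus(O+\ker f)\bigr)$ is open in $f(A)$. The pushforward of $m_A$ is non-zero and $f(A)$-invariant, and it is a Radon measure as $f$ is proper.
\end{proof}

\section{The modified cut-and-project scheme}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $s$ as in \eqref{eq:almost}, and take $N$ and $U_0$ from Lemma~\ref{lem:small}.

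\smallskip

\noindent {\it Step 1: The quotient.} Let $\Gd$ be $G$ with the discrete topology. The group $R=\cL+(\{0\}\times N)$ is closed in $G\times H$, being the sum of a closed and a compact set. So it is closed in $\Gd\times H$, and
\[
Q=(\Gd\times H)/R
\]
is an LCA group. Define homomorphisms $q:H\to Q$ and $\rho:G\to Q$ by
\[
q(h)=(0,h)+R \ , \qquad \rho(x)=(-x,0)+R \ .
\]
The map $q$ is continuous with kernel $N$, and it is open because $\{0\}\times H$ is open in $\Gd\times H$. Thus $q(H)\cong H/N$ is an open and closed subgroup of $Q$. In particular, $Q$ is first countable and $q$ is proper.

We have $\rho(x)=q(h)$ if and only if $(x,h)\in R$, that is, if and only if $x\in L$ and $x^\star\in h+N$. Hence $\rho(x)=q(x^\star)$ for $x\in L$, and $\rho^{-1}(q(U_0))=\Lambda_{U_0}$. Consider the non-empty open set $U_1=\rho(s)+q(U_0)$ and the compact set $K_1=\rho(s)+q(K)$. By \eqref{eq:almost}, and as $L^\star\cap U_0$ is dense in $U_0$, they satisfy
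\begin{equation}\label{eq:key}
\rho^{-1}(U_1)=s+\Lambda_{U_0}\subseteq\Lambda \ , \qquad U_1\subseteq\overline{\rho(\Lambda)}\subseteq K_1 \ .
\end{equation}

\smallskip

\noindent {\it Step 2: The closure.} By Lemma~\ref{lem:lattice}~(a) and $\sigma$-compactness of $G$, the set $\Lambda$ is countable, and so is the group $L'$ that it generates. Homomorphisms to $\TT=\RR/\ZZ$ separate the points of any abelian group, as $\TT$ is divisible and has elements of every finite order. So there is an injective homomorphism $\psi$ from $L'$ to the compact metrisable group $\KK=\TT^\NN$. Put
\[
\phi(x)=(\rho(x),\psi(x)) \quad (x\in L') \ , \qquad H'=\overline{\phi(L')}\subseteq Q\times\KK \ .
\]
Then $\phi$ is injective and has dense range in the LCA group $H'$. Being a separable and first countable group, $H'$ is second countable.

Let $p:H'\to Q$ be the first projection, so that $p\circ\phi=\rho$ on $L'$. It is proper as $\KK$ is compact. By Lemma~\ref{lem:proper}, the subgroup $p(H')$ is closed. It contains $\rho(\Lambda)$, so by \eqref{eq:key} it contains $U_1$ and is therefore open. By Lemma~\ref{lem:proper} again, $p:H'\to Q$ is an open map.

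\smallskip

\noindent {\it Step 3: The window.} Define
\[
U'=p^{-1}(U_1) \ , \qquad K'=p^{-1}(K_1) \ , \qquad W'=U'\cup\phi(\Lambda) \ .
\]
Then $U'$ is non-empty open, $K'$ is compact, and $W'$ is Borel as $\Lambda$ is countable. From \eqref{eq:key} we get $U'\subseteq W'\subseteq K'$ and $\phi^{-1}(U')\subseteq\Lambda$. As $\phi$ is injective, it follows that $\phi^{-1}(W')=\Lambda$. By both parts of Lemma~\ref{lem:lattice}, the graph $\cL'$ of $\phi$ is a lattice. So $(G,H',\cL')$ is a cut-and-project scheme with $\star$-map $\phi$, and (a) holds.

\smallskip

\noindent {\it Step 4: Regularity.} As $p$ is continuous and open, taking preimages under $p$ commutes with closure and interior. If $K=\overline U$, then $K=\overline{U_0}$, hence $K_1=\overline{U_1}$, and hence $K'=\overline{U'}$. Then $\overline{W'}\subseteq K'\subseteq\overline{(W')^\circ}$, which proves (b).

By Lemma~\ref{lem:proper}, we can normalise first $m_Q$ and then $m_{H'}$ so that $q$ and $p$ push $m_H$ and $m_{H'}$ forward to the restrictions of $m_Q$ to the open subgroups $q(H)$ and $p(H')$. Since $U_1\subseteq p(H')$, Lemma~\ref{lem:small} gives
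\begin{align*}
m_{H'}(U')&=m_Q(U_1)=m_H(U_0)=m_H(U) \ , \\
m_{H'}(K')&\le m_Q(K_1)=m_H(K+N)=m_H(K) \ .
\end{align*}
Together with $\partial W'\subseteq K'\setminus U'$, this proves (c).
\end{proof}

\begin{remark}
The group $Q$ is a variant of the quotient of $H\times\ZZ$ in \cite[Sec.~3]{RS}, with all translations adjoined at once. The window $U'\cup\phi(\Lambda)$ is chosen as in \cite[Prop.~2.4]{RS}. For $G=\RR^d$, Step~2 can be made explicit by taking $\KK=\TT^{2d}$ and $\psi(x)=(x+\ZZ^d,\sqrt2\,x+\ZZ^d)$, whatever the original scheme.
\end{remark}

\begin{remark}\label{rem:separate}
The sets $U'$ and $K'$ inherit $(T)$ and $(M)$ from $U$ and $K$, respectively. Both are precompact with non-empty interior, and $U'$ is topologically regular because it is open. Since $\rho(s)+q(K^\circ)\subseteq K_1^\circ$, topological regularity passes from $K$ to $K_1$, and then to $K'$. The same inclusion gives
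\[
m_{H'}(\partial K')\le m_Q(\partial K_1)\le m_H(K+N)-m_H(K^\circ+N)\le m_H(\partial K) \ .
\]
Finally, $\overline{U_0}=\overline U$ is $N$-invariant, so that
\[
m_{H'}(\partial U')\le m_Q(\partial U_1)=m_H(\overline U)-m_H(U_0)=m_H(\partial U) \ .
\]
\end{remark}

\begin{thebibliography}{9}

\bibitem{TAO}
M.~Baake and U.~Grimm, \textit{Aperiodic Order. Vol.~1: A Mathematical Invitation}, Cambridge University Press, Cambridge (2013).

\bibitem{BLM}
M.~Baake, D.~Lenz and R.V.~Moody, \textit{Characterization of model sets by dynamical systems}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 341--382; arXiv:math/0511648.

\bibitem{BH}
M.~Bj\"orklund and T.~Hartnick, \textit{Approximate lattices}, Duke Math. J. \textbf{167} (2018), 2903--2964; arXiv:1612.09246.

\bibitem{KK}
S.~Kakutani and K.~Kodaira, \textit{\"Uber das Haarsche Mass in der lokal bikompakten Gruppe}, Proc. Imp. Acad. Tokyo \textbf{20} (1944), 444--450.

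\bibitem{KR}
G.~Keller and C.~Richard, \textit{Periods and factors of weak model sets}, Israel J. Math. \textbf{229} (2019), 85--132; arXiv:1702.02383.

\bibitem{LLRSS}
J.-Y.~Lee, D.~Lenz, C.~Richard, B.~Sing and N.~Strungaru, \textit{Modulated crystals and almost periodic measures}, Lett. Math. Phys. \textbf{110} (2020), 3435--3472; arXiv:1907.07017.

\bibitem{LRS}
D.~Lenz, C.~Richard and N.~Strungaru, \textit{Which Meyer sets are regular model sets? A characterization via almost periodicity}, arXiv:2410.22536.

\bibitem{Mac}
S.~Machado, \textit{Closed approximate subgroups: compactness, amenability and approximate lattices}, arXiv:2011.01829.

\bibitem{RS}
C.~Richard and N.~Strungaru, \textit{Inter model sets in $\RR^d$ are model sets}, arXiv:2211.01439.

\end{thebibliography}

\end{document}
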